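# The Rate Region for Two-Encoder Coding of Gaussian Sources with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders separately compress two jointly stationary Gaussian processes, and one decoder reconstructs both under mean squared error constraints. For memoryless sources, the rate region was found by Wagner, Tavildar, and Viswanath. For sources with memory, and even for finite products of unequal memoryless pairs, only special cases such as high resolution or a single distortion constraint have been solved. We determine the entire region for arbitrary spectral densities and arbitrary distortion levels. Berger–Tung coding with Gaussian test channels that act separately on each frequency is optimal. The converse combines a decomposition into scalar subproblems with an enhancement built from their Lagrange multipliers, following the strategy that Gerdes et al. used for the MIMO relay channel. We first treat parallel Gaussian sources and then reach general stationary sources by a limiting argument.

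## I. Introduction

This paper studies a network with two encoders and one decoder. Each encoder observes one of two correlated Gaussian processes and describes it over a rate-limited link. The encoders cannot communicate with each other. The question is which pairs of rates allow the decoder to reconstruct both processes with prescribed mean squared errors.

The standard inner bound for this network is due to Berger [1] and Tung [2]. For memoryless scalar Gaussian sources, Oohama [3] proved that it is tight when only one source has to be reconstructed. Wagner, Tavildar, and Viswanath [4] then found the whole region. It is the intersection of Oohama's two *one-helper* regions with a sum rate bound, for which a second proof was given in [5].

With a single encoder, the step from memoryless sources to sources with memory is classical: the source is split into independent frequency components, and these are coded separately [6]. In networks this step is not automatic. Joint coding of independent components can beat separate coding when decoders have side information [7], and multi-letter schemes can beat the Berger–Tung (BT) bound for discrete sources [8].

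What is known for Gaussian sources with memory comes from results on vector sources. Rahman and Wagner [9] solved the vector one-helper problem. Wang and Chen [10], [11] derived lower bounds on weighted sum rates and showed that they are tight at high resolution and for weakly dependent sources. Ekrem and Ulukus [12] obtained a related bound for the CEO problem, which is tight for its parallel version. The recent account in [13] lists the same two regimes for the direct vector problem. To our knowledge, the region with two distortion constraints has remained open for stationary sources, and also for a product of two unequal scalar pairs.

We solve this problem for all jointly stationary Gaussian processes that have spectral densities. The result also covers any finite number of frequency-weighted distortion constraints, including constraints on certain filtered sums of the sources. It does not follow from the three bounds in [4]: Section VI-B shows that their intersection is strictly too large once the source has memory.

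The plan of the proof is taken from Gerdes, Hellings, Weiland, and Utschick [14], who used the channel enhancement of Weingarten, Steinberg, and Shamai [15]. One decomposes the Gaussian optimization problem, uses the Karush–Kuhn–Tucker (KKT) conditions of the inner problem to build a more favorable model with the same value, proves the converse for that model, and removes the structural assumptions by a limit. In our case, the more favorable model has lower rate prices and an auxiliary observation that makes the sources conditionally independent. Such observations were used in [16], [4], [5], and our estimates for a single component are versions of those in [5], [10], [12]. The new steps are to lower the prices separately on each component and to construct the observation explicitly, so that these estimates become tight at every operating point.

*Notation:* Logarithms are natural, and $\int f$ means $\frac1{2\pi}\int_{-\pi}^{\pi}f(\omega)\,d\omega$. The output of a real filter with frequency response $h$ and input $X$ is $h*X$. We write $A\succeq B$ if $A-B$ is positive semidefinite, $|A|$ for the determinant, and $\|A\|_{\rm HS}$ for the Hilbert–Schmidt norm. The all-ones vector is $\mathbf 1$, and $X^j=(X_1,\dots,X_j)$. Finally, $\operatorname{mmse}(X|Y)=\mathrm E[(X-\mathrm E[X|Y])^2]$.

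## II. System Model

Let $(X_t,Y_t)_{t\in\mathbb Z}$ be real, zero-mean, jointly stationary Gaussian processes with integrable spectral densities $\Phi_X,\Phi_Y$ and cross-spectral density $\Phi_{XY}$. Their coherence is
$$\rho=|\Phi_{XY}|/\sqrt{\Phi_X\Phi_Y}\in[0,1],$$
with $\rho=0$ where the denominator vanishes. Put $h_Y=\sqrt{\Phi_Y}$ and $h_X=\sqrt{\Phi_X}\,\Phi_{XY}/|\Phi_{XY}|$, where the last factor is read as $1$ if $\Phi_{XY}=0$. We may then write
$$X=h_X*\xi,\qquad Y=h_Y*\eta,\tag{1}$$
where $(\xi,\eta)$ is stationary Gaussian with spectral density matrix
$$K(\rho)=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}.$$

The decoder must reproduce $m$ *targets* $W^{(k)}=g_{k1}*X+g_{k2}*Y$. We assume that $g_{k1}h_X$ and $g_{k2}h_Y$ are square integrable and that
$$g_{k1}h_X\,\overline{g_{k2}h_Y}\ge0\quad\text{almost everywhere}.\tag{2}$$
Equivalently, the response from $(\xi,\eta)$ to $W^{(k)}$ is $\psi_ka_k^{\mathsf T}$, where $|\psi_k|=1$ and $a_k(\omega)\in\mathbb R_+^2$ is even.

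Condition (2) is automatic if each target involves only one source. In particular, it holds in the basic problem $W^{(1)}=X$, $W^{(2)}=Y$. There, $a_1=(\sqrt{\Phi_X},0)^{\mathsf T}$ and $a_2=(0,\sqrt{\Phi_Y})^{\mathsf T}$.

A code of length $n$ maps $X^n$ to a message $M_1$ and $Y^n$ to a message $M_2$, where $M_i$ takes at most $e^{nR_i}$ values. The decoder forms estimates $\hat W^{(k)}_t$ from $(M_1,M_2)$. The tuple $(R_1,R_2,d_1,\dots,d_m)$ is *achievable* if there are codes with $n\to\infty$ and
$$\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\mathrm E\big[(W_t^{(k)}-\hat W_t^{(k)})^2\big]\le d_k\quad\text{for all }k .$$
The *rate region* $\mathcal R$ is the closure of the set of achievable tuples. It is convex by time sharing.

## III. Berger–Tung (BT) Coding

Consider one pair $Z=(X,Y)^{\mathsf T}\sim\mathcal N(0,K)$ with $K=K(\rho)$. A Gaussian test channel is given by $U=\sqrt{J_1}X+N_1$ and $V=\sqrt{J_2}Y+N_2$, with independent standard Gaussian noises and $J=\operatorname{diag}(J_1,J_2)\succeq0$. Let
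$$\Delta=|I+JK|=1+J_1+J_2+(1-\rho^2)J_1J_2 .$$
Then $s=I(Z;U,V)$, $r_1=I(X;U|V)$, and $r_2=I(Y;V|U)$ are
$$s=\tfrac12\log\Delta,\qquad r_1=\tfrac12\log\frac{\Delta}{1+J_2},\qquad r_2=\tfrac12\log\frac{\Delta}{1+J_1},\tag{3}$$
and $s\ge r_1+r_2$. The error covariance of $\mathrm E[Z|U,V]$ is
$$D=\frac1\Delta\begin{pmatrix}1+(1-\rho^2)J_2&\rho\\ \rho&1+(1-\rho^2)J_1\end{pmatrix}.\tag{4}$$
For $\rho<1$, this equals $(K^{-1}+J)^{-1}$.

For the stationary source, let $\mathcal R_{\rm BT}$ be the closure of the set of tuples that satisfy
$$R_1\ge\int r_1,\qquad R_2\ge\int r_2,\qquad R_1+R_2\ge\int s,\qquad d_k\ge\int a_k^{\mathsf T}Da_k\tag{5}$$
for some even, integrable functions $J_1,J_2\ge0$. The integrands are evaluated at $\rho(\omega)$ and $J(\omega)$.

Supporting hyperplanes of this region lead to a scalar problem. Let $\mathcal Q$ be the set of real $2\times2$ matrices $Q\succeq0$ with $Q_{12}\ge0$. For rate prices $\mu_1\ge\mu_2>0$ and $Q\in\mathcal Q$, define
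$$L(J)=\mu_1r_1+\mu_2(s-r_1)+\tfrac12\operatorname{tr}(QD),\qquad \ell(\rho,Q)=\min_{J}L(J).\tag{6}$$
We have $L(J)\ge\frac{\mu_2}2\log(1+J_1+J_2)$ and $L(0)\le\operatorname{tr}Q$. Hence the minimum is attained, the minimizers are locally bounded in $(\rho,Q)$, and $\ell$ is continuous on $[0,1]\times\mathcal Q$.

We need the BT coding theorem in a form that allows memory. The argument is standard in kind (compare [17]), and we include it for completeness.

**Lemma 1.** *For each $n$, let $U$ and $V$ be vectors of dimension $O(n)$, obtained from $X^n$ and $Y^n$, respectively, by linear maps and independent standard Gaussian noise. Suppose that*
$$\tfrac1n\big[I(X^n;U)-I(U;V)\big]\to R_1,\qquad \tfrac1nI(Y^n;V)\to R_2 .$$
*Suppose also that each target has an estimate from $(U,V)$ whose squared error per sample converges in probability to $d_k$. Then $(R_1,R_2,d_1,\dots,d_m)\in\mathcal R$.*

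*Proof.* Let $i_1,i_2,i_0$ be the information densities of $(X^n,U)$, $(Y^n,V)$, and $(U,V)$, with means $I_1,I_2,I_0$. The variance of a Gaussian information density is the sum of the squared canonical correlations, which is $O(n)$. So each density is within $n\varepsilon$ of its mean with probability tending to one.

Draw $\lceil e^{I_1+2n\varepsilon}\rceil$ independent codewords from the law of $U$. Given $X^n=x$, encoder 1 inspects them in order and accepts a codeword $u$ with probability
$$e^{i_1(x,u)-I_1-n\varepsilon}\,\mathbb 1\{i_1(x,u)\le I_1+n\varepsilon\}.$$
It selects the first accepted codeword, or the first codeword if none is accepted. Let $\pi(x)=\Pr\{i_1\le I_1+n\varepsilon\mid X^n=x\}$. The law of the selected codeword $\hat U$ is within total variation distance $1-\pi(x)+\exp(-\pi(x)e^{n\varepsilon})$ of the law of $U$ given $x$. Encoder 2 selects $\hat V$ in the same way, independently, and sends its index. Thus the joint law of the sources and $(\hat U,\hat V)$ approaches that of the sources and $(U,V)$ in total variation.

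Give each codeword of encoder 1 an independent uniform label out of $\lceil e^{I_1-I_0+4n\varepsilon}\rceil$ values. Encoder 1 sends the label of $\hat U$. The decoder looks for a codeword $u$ with this label and $i_0(u,\hat V)\ge I_0-n\varepsilon$. The selected codeword passes this test with probability tending to one. Since $\hat V$ is independent of the first codebook, the codeword in any fixed position satisfies the inequality with probability at most $e^{-I_0+n\varepsilon}$. The expected number of false candidates is therefore $O(e^{-n\varepsilon})$.

The decoder applies the given estimates to the decoded pair, but outputs zero if the energy per sample of an estimate exceeds a sufficiently large constant. The energy per sample of each target converges in $L^1$, so the squared errors per sample are uniformly integrable. They therefore converge to $d_k$ in $L^1$. Some realization of the codebooks, labels, and acceptance coins then works for all $k$ at once. Finally, let $\varepsilon\to0$. ∎

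For the converses, we use the following observation. A closed, convex, upward closed subset of the nonnegative orthant is determined by its supporting inequalities with strictly positive coefficients. Indeed, strict separation from a given point survives a small increase of all coefficients. It thus suffices to bound
$$\mu_1R_1+\mu_2R_2+\tfrac12\sum_k\lambda_kd_k\tag{7}$$
from below for $\mu_i,\lambda_k>0$. By symmetry, we take $\mu_1\ge\mu_2$ throughout.

## IV. Parallel Gaussian Sources

We begin with sources that split exactly into independent scalar pairs. The next section reduces the general case to this one.

**Definition 1.** *A parallel source is a memoryless vector source whose samples consist of $p$ independent pairs $Z_j=(X_j,Y_j)^{\mathsf T}\sim\mathcal N(0,K(\rho_j))$. Its $k$-th distortion is the sum over $j$ of the mean squared errors in reproducing $a_{kj}^{\mathsf T}Z_j$, where $a_{kj}\in\mathbb R_+^2$. Its BT region is the closed convex hull of the tuples satisfying (5) with sums over $j$ in place of the integrals.*

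**Theorem 1.** *The rate region of a parallel source equals its BT region.*

*More precisely, let $Z_j=(X_j,Y_j)^{\mathsf T}\sim\mathcal N(0,K(\rho_j))$, $j=1,\dots,N$, be independent, with $\rho_j\in[0,1]$, and let $Q_j\in\mathcal Q$. Let $M_1$ and $M_2$ be finite-valued functions of $X^N$ and $Y^N$, and let $C_j$ be the error covariance of $\mathrm E[Z_j|M_1,M_2]$. Then*
$$\mu_1H(M_1)+\mu_2H(M_2)+\tfrac12\sum_{j=1}^N\operatorname{tr}(Q_jC_j)\ \ge\ \sum_{j=1}^N\ell(\rho_j,Q_j).\tag{8}$$

*Proof. Achievability:* Apply Lemma 1, whose proof is unchanged for vector samples, to independent uses of the scalar test channels. This gives the corner point $(\sum r_1,\sum(s-r_1))$ of (5). The other corner follows by symmetry, and the rest of the region by time sharing.

*Converse:* Inequality (8), with $N=np$ and $Q_j=\sum_k\lambda_ka_{kj}a_{kj}^{\mathsf T}$, bounds (7) from below by $\sum_{j\le p}\ell(\rho_j,Q_j)$. The corner points just described attain this value. So it remains to prove (8).

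Adding $\varepsilon\mathbf 1\mathbf 1^{\mathsf T}$ to every $Q_j$ raises the left side of (8) by at most $2\varepsilon N$ and does not lower the right side. We may therefore assume that all entries of all $Q_j$ are positive.

*Step 1: Enhanced prices.* Fix $j$ with $\rho_j<1$ and omit the index. Let $J$ minimize (6), let $D$ be given by (4), and put $G=DQD$. For prices $(\nu_1,\nu_2)$, define $E=\nu_1D-G$ and
$$\kappa_1=E_{11},\qquad \kappa_2=E_{22}-\frac{\nu_1-\nu_2}{1+J_2}.\tag{9}$$
We have
$$2L=\mu_1\log\Delta-(\mu_1-\mu_2)\log(1+J_2)+\operatorname{tr}(QD).$$
The derivatives of $\log\Delta$ and $\operatorname{tr}(QD)$ with respect to $J_i$ are $D_{ii}$ and $-G_{ii}$. For $\nu=\mu$, the numbers $\kappa_i$ are thus the multipliers of the constraints $J_i\ge0$, and the KKT conditions read
$$\kappa_i\ge0,\qquad \kappa_iJ_i=0,\qquad i=1,2.\tag{10}$$
We now choose prices $\nu$ with four properties:

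1. $0\le\nu_2\le\nu_1$, $\nu_1\le\mu_1$, and $\nu_2\le\mu_2$.
2. The conditions (10) hold for $\nu$.
3. $\nu_1r_1+\nu_2(s-r_1)=\mu_1r_1+\mu_2(s-r_1)$ at $J$.
4. $E_{11}=0$ or $E_{22}=0$.

If $J_1>0$, take $\nu=\mu$. Then $E_{11}=\kappa_1=0$, and all four properties hold.

If $J_1=0$, then $r_1=0$ and $D_{22}=1/(1+J_2)$, so that $\kappa_2=\nu_2D_{22}-G_{22}$. Take
$$\nu_2=G_{22}/D_{22},\qquad \nu_1=\max\{\nu_2,\ G_{11}/D_{11}\}.$$
The KKT conditions for $\mu$ give $G_{11}/D_{11}\le\mu_1$ and $\nu_2\le\mu_2$, with $\nu_2=\mu_2$ if $J_2>0$. If $J_2=0$, then $s=0$. This proves properties 1 and 3. Property 2 holds because $\kappa_1\ge0$, $J_1=0$, and $\kappa_2=0$. Finally, either $E_{11}=0$, or $\nu_1=\nu_2$ and $E_{22}=\kappa_2=0$.

From now on, $E$, $\kappa_1$, and $\kappa_2$ refer to these prices.

*Step 2: Enhanced observation.* The matrix $P=D^{-1}=K^{-1}+J$ has off-diagonal entry $-c$, where $c=\rho/(1-\rho^2)$. The off-diagonal entries of $EP=\nu_1I-DQ$ give
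$$P_{22}E_{12}-cE_{11}=-(DQ)_{12},\qquad P_{11}E_{12}-cE_{22}=-(DQ)_{21}.\tag{11}$$
Both right sides are negative, since $Q$ has positive entries, $D_{ii}>0$, and $D_{12}\ge0$. Property 4 now yields $E_{12}<0$, that is, $G_{12}>\nu_1D_{12}\ge0$. Define
$$\tau=\frac{D_{12}}{G_{12}},\qquad \Gamma=D-\tau G=(1-\tau\nu_1)D+\tau E.\tag{12}$$
Then $0\le\tau\nu_1<1$, and $\Gamma=\operatorname{diag}(\Gamma_1,\Gamma_2)$ is diagonal. Since $E_{ii}\ge\kappa_i\ge0$, we have $0\prec\Gamma\preceq D$. Hence $T=\Gamma^{-1}-P\succeq0$.

Let
$$S_j=T^{1/2}Z_j+N_j,$$
where the $N_j\sim\mathcal N(0,I)$ are independent of each other and of the source. Given $S_j$, the pair $Z_j$ is Gaussian with inverse covariance $K^{-1}+T=\Gamma^{-1}-J$, which is diagonal. So $X_j$ and $Y_j$ are conditionally independent given $S_j$, with variances $\sigma_1,\sigma_2$ determined by
$$1/\sigma_i=1/\Gamma_i-J_i.\tag{13}$$

If $\rho_j=1$, we instead set $S_j=X_j=Y_j$ and $\nu_1=\nu_2=\mu_2$.

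*Step 3: Decomposition of the rates.* Given $S=S^N$, the pairs $(X^N,M_1)$ and $(Y^N,M_2)$ are independent. Define
$$\alpha_j=I(S_j;M_1,M_2|S^{j-1}),\qquad \beta_j=I(S_j;M_2|S^{j-1}),$$
$$u_j=I(X_j;M_1|S,X^{j-1}),\qquad v_j=I(Y_j;M_2|S,Y^{j-1}).$$
By the chain rule,
$$\begin{aligned}H(M_1)&\ge I(S;M_1|M_2)+H(M_1|S)=\sum_j(\alpha_j-\beta_j+u_j),\\ H(M_2)&=I(S;M_2)+H(M_2|S)=\sum_j(\beta_j+v_j).\end{aligned}\tag{14}$$
Every summand is nonnegative. We may therefore replace $\mu$ by the lower prices $\nu$ of component $j$ in the $j$-th summands. It suffices to show, for each $j$ and again without the index, that
$$\nu_1(\alpha-\beta+u)+\nu_2(\beta+v)+\tfrac12\operatorname{tr}(QC)\ge\ell(\rho,Q).\tag{15}$$

If $\rho=1$, then $C=e\mathbf 1\mathbf 1^{\mathsf T}$ for some $e\in(0,1]$, and $\alpha\ge I(X_j;M_1,M_2)\ge\frac12\log(1/e)$. The left side of (15) is then at least the value of $L$ at $J=\operatorname{diag}(0,1/e-1)$, which proves (15). We assume $\rho<1$ in the remaining steps.

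*Step 4: Bounds for one component.* Put
$$\gamma_1=\operatorname{mmse}(X_j|M_1,S),\qquad \gamma_2=\operatorname{mmse}(Y_j|M_2,S),\qquad \delta_i=\gamma_i-\Gamma_i .$$

The $S_j$ are independent, and the Gaussian law maximizes entropy for a given covariance. Hence
$$2\alpha\ge2I(S_j;M_1,M_2)\ge\log|I+TK|-\log|I+TC|.$$
The concave function $C\mapsto\log|I+TC|$ lies below its tangent at $D$. Its gradient there is $(I+TD)^{-1}T=P-P\Gamma P=\tau Q$. Moreover, $|I+TK|=|K|/(\sigma_1\sigma_2)$, $|I+TD|=|D|/(\Gamma_1\Gamma_2)$, and $|K|/|D|=\Delta$. Therefore,
$$2\alpha\ge\log\Delta-\log\frac{\sigma_1}{\Gamma_1}-\log\frac{\sigma_2}{\Gamma_2}-\tau\operatorname{tr}\big(Q(C-D)\big).\tag{16}$$

Given $(S,X^{j-1})$, the variable $X_j$ is Gaussian with variance $\sigma_1$. Hence $2u\ge\log(\sigma_1/\gamma_1)$, and similarly $2v\ge\log(\sigma_2/\gamma_2)$. Taking tangents gives
$$2u\ge\log\frac{\sigma_1}{\Gamma_1}-\frac{\delta_1}{\Gamma_1},\qquad 2v\ge\log\frac{\sigma_2}{\Gamma_2}-\frac{\delta_2}{\Gamma_2}.\tag{17}$$

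To bound $\beta$, let $\Omega=(M_2,(S_i)_{i\ne j})$ and $t=1/\sigma_2-1\ge0$. Then $\beta\le I(S_j;\Omega)$, and $S_j\leftrightarrow Y_j\leftrightarrow\Omega$ is a Markov chain. If $t>0$, a sufficient statistic of $S_j$ for $Y_j$ is $Y'=Y_j+N'$, with $N'\sim\mathcal N(0,1/t)$ independent of $(Y_j,\Omega)$. Thus $I(S_j;\Omega)=I(Y';\Omega)$ and $\operatorname{mmse}(Y_j|Y',\Omega)=\gamma_2$.

We use two standard facts. The Fisher information of a variable $A+N'$, with $A$ independent of $N'$, is $t-t^2\operatorname{mmse}(A|A+N')$ [18]. A variable of finite variance with Fisher information $F$ has entropy at least $\frac12\log(2\pi e/F)$ [19]. Applying both conditionally on $\Omega$ and using Jensen's inequality, we obtain
$$h(Y'|\Omega)\ge\tfrac12\log\frac{2\pi e}{t-t^2\gamma_2},\qquad\text{so}\qquad 2\beta\le\log\big((1+t)(1-t\gamma_2)\big).$$
The last bound also holds for $t=0$, since then $\beta=0$. It is concave in $\gamma_2$, and (13) gives $1-t\Gamma_2=(1+J_2)\Gamma_2$. Its tangent at $\Gamma_2$ therefore yields
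$$2\beta\le\log(1+J_2)-\log\frac{\sigma_2}{\Gamma_2}-\delta_2\left(\frac1{(1+J_2)\Gamma_2^2}-\frac1{\Gamma_2}\right).\tag{18}$$

Finally, by conditional independence, the error covariance of $\mathrm E[Z_j|M_1,M_2,S]$ is $\operatorname{diag}(\gamma_1,\gamma_2)$. Compare it with the estimate
$$\hat Z+\Gamma T^{1/2}(S_j-T^{1/2}\hat Z),\qquad \hat Z=\mathrm E[Z_j|M_1,M_2].$$
Since $I-\Gamma T=\Gamma P$, this estimate has error covariance
$$\Gamma PCP\Gamma+\Gamma T\Gamma=\Gamma+\Gamma P(C-D)P\Gamma .$$
Hence $\Gamma^{-1}\operatorname{diag}(\delta_1,\delta_2)\Gamma^{-1}\preceq P(C-D)P$. Taking the trace against $G\succeq0$ and using $PGP=Q$, we get
$$\sum_{i=1}^2\frac{G_{ii}\delta_i}{\Gamma_i^2}\le\operatorname{tr}\big(Q(C-D)\big).\tag{19}$$

*Step 5: Combination.* Twice the left side of (15) is
$$2\nu_1(\alpha+u)+2\nu_2v-2(\nu_1-\nu_2)\beta+\operatorname{tr}(QC).$$
Insert (16)–(18), using $\nu_1\ge\nu_2\ge0$. The terms $\log(\sigma_i/\Gamma_i)$ cancel. By property 3, the remaining constant is
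$$\nu_1\log\Delta-(\nu_1-\nu_2)\log(1+J_2)+\operatorname{tr}(QD)=2\ell .$$
We obtain the lower bound
$$2\ell+(1-\tau\nu_1)\operatorname{tr}\big(Q(C-D)\big)-\nu_1\Gamma_1\frac{\delta_1}{\Gamma_1^2}-\Big(\nu_1\Gamma_2-\frac{\nu_1-\nu_2}{1+J_2}\Big)\frac{\delta_2}{\Gamma_2^2}.$$
By (12), $\nu_1\Gamma=(1-\tau\nu_1)G+E$. Together with (9), this turns the bound into
$$2\ell+(1-\tau\nu_1)\left[\operatorname{tr}\big(Q(C-D)\big)-\sum_i\frac{G_{ii}\delta_i}{\Gamma_i^2}\right]-\sum_i\frac{\kappa_i\delta_i}{\Gamma_i^2}.\tag{20}$$
The middle term is nonnegative by (19). If $\kappa_i>0$, then $J_i=0$ by (10), so that $\Gamma_i=\sigma_i\ge\gamma_i$ and $\delta_i\le0$. Thus (20) is at least $2\ell$. This proves (15), and hence (8). ∎

## V. General Stationary Gaussian Sources

A block of a stationary source is not a parallel source, and a small change of the source law could in principle ruin a given code. We therefore do not apply the code to an approximating source. Instead, we find an exactly parallel source inside the given one and reveal everything else to all terminals.

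**Theorem 2.** *For jointly stationary Gaussian sources with integrable spectral densities, and targets that satisfy (2), we have $\mathcal R=\mathcal R_{\rm BT}$. For $\mu_1\ge\mu_2>0$ and $\lambda_k>0$, the infimum of (7) over $\mathcal R$ is*
$$\int\ell(\rho,Q),\qquad Q(\omega)=\sum_k\lambda_ka_k(\omega)a_k(\omega)^{\mathsf T}.\tag{21}$$

*Proof. Achievability:* Fix $J_1,J_2$ in (5). Where $\Phi_X=0$, we have $\rho=0$ and $a_{k1}=0$. Setting $J_1=0$ there changes no distortion and raises no rate. The same applies to $J_2$ where $\Phi_Y=0$.

Trigonometric polynomials are dense in $L^2(\Phi_X\,d\omega)$. So $J_1$ is an $L^1$ limit of functions $|f_1|^2\Phi_X$, where $f_1$ is a real filter of finite length, and likewise for $J_2$. The functions in (3) are Lipschitz in $J$, and $a_k^{\mathsf T}Da_k$ is continuous in $J$ and at most $2\|a_k\|^2$. The integrals in (5) therefore converge along these approximations. We may thus assume $J_1=|f_1|^2\Phi_X$ and $J_2=|f_2|^2\Phi_Y$.

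Let $U=f_1*X+N_1$ and $V=f_2*Y+N_2$, with independent unit white Gaussian noises. Keep the $n-O(1)$ samples that depend only on the current source block. The spectral density matrix of $(U,V)$ has diagonal entries $1+J_i$ and determinant $\Delta$.

For a stationary process with integrable spectral density matrix $\Psi\succeq I$, the log-determinant per sample of the block covariance tends to $\int\log|\Psi|$ [20]. The rates in Lemma 1 are hence $\int r_1$ and $\int(s-r_1)$.

The Wiener filter for $W^{(k)}$ from $(U,V)$ has error variance $\int a_k^{\mathsf T}Da_k$, and filters of finite length approach this value. Their error processes are Gaussian and have spectral densities, so they are ergodic. Lemma 1 now gives one corner of (5). Symmetry and time sharing give the rest.

*Converse:* The region $\mathcal R_{\rm BT}$ is convex. To see this, take two allocations $J,J'$ and a fraction in $[0,1]$. By Lyapunov's convexity theorem [21], some symmetric set of frequencies carries exactly this fraction of each of the finitely many integrals in (5), for both allocations. Use $J$ on this set and $J'$ on its complement.

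The infimum of (7) over $\mathcal R_{\rm BT}$ is at most (21). To approach (21), choose at each frequency the best of the first $q$ points of a countable dense set of matrices $J$ that starts with $0$. Then let $q\to\infty$ and use dominated convergence. It remains to show that (21) is a lower bound on (7) for every achievable tuple.

*Step 1: Quantizing the spectra.* Fix $\varepsilon\in(0,1)$. Choose a finite partition of $[-\pi,\pi]$ into symmetric measurable sets $B_b$, and functions $\tilde\rho$ and $\tilde a_k\in\mathbb R_+^2$ that are constant on each $B_b$, such that
$$\rho\le\tilde\rho\le\min\{1,\rho+\varepsilon\},\qquad \int\|a_k-\tilde a_k\|^2\le\varepsilon^2 .$$
The matrix $K(\rho)-(1-\varepsilon)K(\tilde\rho)$ has diagonal entries $\varepsilon$ and an off-diagonal entry in $[-\varepsilon,\varepsilon]$. It is therefore positive semidefinite, and we may write
$$(\xi,\eta)=\sqrt{1-\varepsilon}\,(\tilde\xi,\tilde\eta)+(\xi',\eta').$$
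Here the two pairs on the right are independent stationary Gaussian processes, and $(\tilde\xi,\tilde\eta)$ has spectral density matrix $K(\tilde\rho)$.

Let $\mathcal H$ be the real Hilbert space of square integrable functions with $f(-\omega)=\overline{f(\omega)}$. It has the orthonormal basis $e_t(\omega)=e^{i\omega t}$, $t\in\mathbb Z$. Extend $e_t\mapsto\tilde\xi_t$ to a linear isometry $f\mapsto\tilde\xi(f)$, and define $\tilde\eta(f)$ in the same way. Then $\mathrm E[\tilde\xi(f)\tilde\eta(f')]=\langle f,\tilde\rho f'\rangle$.

*Step 2: Extracting a parallel source.* Let $\Pi$ be the projection onto the span of $e_1,\dots,e_n$. We identify a bounded function $\varphi\in\mathcal H$, with Fourier coefficients $\hat\varphi_r$, with the operator of multiplication by $\varphi$. By dominated convergence,
$$\|\varphi\Pi-\Pi\varphi\|_{\rm HS}^2=2\sum_{r\in\mathbb Z}\min\{|r|,n\}\,|\hat\varphi_r|^2=o(n).\tag{22}$$

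Let $\chi_b$ be the indicator of $B_b$, and put $A=\sum_b\chi_b\Pi\chi_b$. By (22), $\|\Pi-A\|_{\rm HS}=o(\sqrt n)$. The operator $A$ has finite rank, commutes with every $\chi_b$, and satisfies $0\preceq A\preceq I$. Let $\tilde\Pi$ be its spectral projection for the eigenvalues above $1/2$. Since $\min\{x,1-x\}^2\le x(1-x)$ on $[0,1]$,
$$\|A-\tilde\Pi\|_{\rm HS}^2\le\operatorname{tr}A-\operatorname{tr}A^2=\|\Pi-A\|_{\rm HS}^2 .$$
Consequently,
$$\|\Pi-\tilde\Pi\|_{\rm HS}=o(\sqrt n).\tag{23}$$

The projection $\tilde\Pi$ commutes with every $\chi_b$. Its range therefore has an orthonormal basis $\phi_1,\dots,\phi_N$ in which each $\phi_j$ is supported on a single set $B_{b(j)}$. By (23), the number of basis vectors supported on $B_b$ is
$$\|\chi_b\tilde\Pi\|_{\rm HS}^2=n\int\chi_b+o(n).\tag{24}$$
The pairs $Z_j=(\tilde\xi(\phi_j),\tilde\eta(\phi_j))^{\mathsf T}$ are independent, with covariances $K(\tilde\rho_{b(j)})$.

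Let $\Theta$ consist of $(\xi',\eta')$ and of all $\tilde\xi(f),\tilde\eta(f)$ with $\tilde\Pi f=0$. Since $\tilde\Pi$ commutes with $\tilde\rho$, the variable $\Theta$ is independent of $Z^N$. Given $\Theta$, the message $M_1$ is a function of the first coordinates of the $Z_j$, and $M_2$ is a function of the second coordinates.

Apply (8) for each value of $\Theta$ and average. Let $C_j$ be the error covariance of $\mathrm E[Z_j|M_1,M_2,\Theta]$, and put $\tilde Q=\sum_k\lambda_k\tilde a_k\tilde a_k^{\mathsf T}$. With (24), we obtain
$$\mu_1R_1+\mu_2R_2+\tfrac12\sum_k\lambda_k\tilde d_k\ \ge\ \int\ell(\tilde\rho,\tilde Q)-o(1),\tag{25}$$
where
$$\tilde d_k=\frac1n\sum_j\tilde a_{k,b(j)}^{\mathsf T}C_j\,\tilde a_{k,b(j)} .$$

*Step 3: Comparing the distortions.* For $(f,f')\in\mathcal H\oplus\mathcal H$, let $\mathcal E(f,f')$ be the error in estimating $\tilde\xi(f)+\tilde\eta(f')$ by its conditional mean given $(M_1,M_2,\Theta)$. This defines a linear map into the square integrable random variables, of norm at most $\sqrt2$.

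Let $d_k^{(n)}$ be the distortion of the code. Revealing $\Theta$ can only help the decoder, so
$$nd_k^{(n)}\ge(1-\varepsilon)\sum_{t=1}^n\|\mathcal E(a_k\psi_ke_t)\|^2 .$$
Replacing $a_k$ by $\tilde a_k$ changes the square root of this sum by at most $\varepsilon\sqrt{2n}$. After the replacement, the square root equals $\|\mathcal E\tilde a_k\psi_k\Pi\|_{\rm HS}$.

Multiplication by $\psi_k$ is an orthogonal operator, and $\tilde a_k$ is bounded. Hence (22) and (23) give
$$\|\mathcal E\tilde a_k\psi_k\Pi\|_{\rm HS}=\|\mathcal E\tilde a_k\Pi\psi_k\|_{\rm HS}+o(\sqrt n)=\|\mathcal E\tilde a_k\tilde\Pi\|_{\rm HS}+o(\sqrt n),$$
uniformly over all codes. Evaluating the last norm in the basis $\phi_j$ gives $\|\mathcal E\tilde a_k\tilde\Pi\|_{\rm HS}^2=n\tilde d_k$. Therefore,
$$\sqrt{\tilde d_k}\le\sqrt{d_k^{(n)}/(1-\varepsilon)}+\sqrt2\,\varepsilon+o(1).$$
Insert this into (25) and let $n\to\infty$. Every achievable tuple thus satisfies
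$$\mu_1R_1+\mu_2R_2+\tfrac12\sum_k\lambda_k\Big(\sqrt{d_k/(1-\varepsilon)}+\sqrt2\,\varepsilon\Big)^2\ge\int\ell(\tilde\rho,\tilde Q).$$

Now let $\varepsilon\to0$ along a sequence for which $(\tilde\rho,\tilde Q)\to(\rho,Q)$ almost everywhere. Since $\ell$ is continuous and nonnegative, Fatou's lemma shows that (7) is at least (21). ∎

## VI. Discussion

Theorem 2 shows that coding across frequencies brings no gain in the Gaussian two-encoder problem. The main work lies in the direct sum inequality (8), which holds for every block length.

### A. Comments on the Proof of Theorem 1

In [14], the multipliers of an inner problem are absorbed into a noise covariance, and the resulting relay channel is degraded. Here they are absorbed into the rate prices. On a component where encoder 1 is silent, its price can be lowered without changing the value of (6). Lowering the prices far enough makes a diagonal entry of $E$ vanish, and this forces $E_{12}<0$. The step is related to the distortion projection of [9], which discards directions in which an encoder is inactive.

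The sign of $E_{12}$ is what makes the auxiliary observation exist. The converse needs a positive diagonal matrix $\Gamma$ with $E/\nu_1\preceq\Gamma\preceq D$. The off-diagonal entries of the two outer matrices have opposite signs, so the line segment between them contains such a matrix. This is formula (12). Both enhancements depend only on the source and the weights in (7), not on the code.

### B. Interpretation of the Decomposition

The sums in (14) assign a nonnegative share of each rate to each component. Inequality (15) says that these shares cost at least as much as the best scalar test channel. Different components may lie in different regimes: both encoders may be active on one, while only one encoder is active on another.

For this reason, the description of the memoryless region in [4] does not carry over. Consider the basic problem for a parallel source with $\rho_1=1$ and $\rho_2=0$. Let $e_0$ be the error on the shared component, and let $e_1,e_2$ be the errors on the two private ones. By Theorem 1, the region consists of the tuples with
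$$R_i\ge\tfrac12\log\frac1{e_i},\qquad R_1+R_2\ge\tfrac12\log\frac1{e_0e_1e_2},\qquad d_i\ge e_0+e_i\qquad(i=1,2)$$
for some $e_0,e_1,e_2\in(0,1]$.

Take $d_1=d_2=1$. The minimum sum rate is $\frac12\log\frac{27}4$, and it is attained only by $e_0=\frac13$ and $e_1=e_2=\frac23$. The rate pair
$$(R_1,R_2)=\big(\tfrac12\log\tfrac43,\ \tfrac12\log\tfrac{81}{16}\big)$$
has this sum. It lies in the one-helper region for $X$, by the choice $(e_0,e_1,e_2)=(\frac14,\frac34,1)$. It lies in the one-helper region for $Y$, by the choice $(\frac12,1,\frac12)$. Yet it is not achievable, because $e_1=\frac23$ requires $R_1\ge\frac12\log\frac32$.

The same example arises from a stationary source whose coherence is one on half of the band and zero on the other half.

### C. Evaluation of the Region

Each supporting hyperplane requires a minimization over two variables at each frequency. In the basic problem, $Q=\operatorname{diag}(q_1,q_2)$ with $q_1=\lambda_1\Phi_X$ and $q_2=\lambda_2\Phi_Y$.

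For the sum rate, $\mu_1=\mu_2=1$, the solution is a variant of reverse water-filling. Consider a frequency with $\rho<1$ at which both encoders are active, and let $\vartheta=D_{12}/\sqrt{D_{11}D_{22}}$ be the correlation of the two errors. The matrix $E$ has zero diagonal, and $EP=I-DQ$ gives
$$q_1D_{11}=q_2D_{22}=\frac1{1+\vartheta^2}.$$
The condition $P_{12}=-\rho/(1-\rho^2)$ then determines $\vartheta$ as the unique solution in $[0,1)$ of
$$\frac{\vartheta(1+\vartheta^2)}{1-\vartheta^2}=\frac{\rho}{(1-\rho^2)\sqrt{q_1q_2}} .$$
The two error spectra at this frequency are
$$\frac1{\lambda_1(1+\vartheta^2)}\qquad\text{and}\qquad\frac1{\lambda_2(1+\vartheta^2)} .$$
For independent sources, these are the usual flat water levels $1/\lambda_i$. Coherence lowers them by a frequency-dependent factor between one and two.

### D. Generalizations

Theorem 1 applies to any memoryless pair of Gaussian vectors with nonsingular covariances $K_X,K_Y$, provided that the two distortion weight matrices are diagonal in canonical correlation coordinates. For the weights $K_X^{-1}$ and $K_Y^{-1}$, this holds for every such pair. For ordinary squared error, it holds whenever both vectors are white, whatever their cross-covariance. Unequal dimensions are handled by adding independent components with zero weight.

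Theorem 2 also covers remote sources. Let $X$ and $Y$ be filtered versions of a stationary Gaussian process $W$ in independent stationary Gaussian noises with positive spectral densities, and suppose that $W$ has a spectral density. The Wiener estimate of $W$ from $(X,Y)$ satisfies (2). By orthogonality, a distortion constraint on $W$ is a constraint on this estimate shifted by a constant. It may be imposed together with constraints on $X$ and $Y$.

Condition (2) cannot simply be dropped. For the difference of two positively correlated sources, lattice codes can beat Gaussian BT coding even without memory [22]. Our proof also does not cover vector sources whose distortion weights mix different canonical components, or networks with more than two encoders. In both cases, several off-diagonal entries would have to be cancelled at once, and the single parameter $\tau$ in (12) no longer suffices.
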